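\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{I^{\natural}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Link diagrams and singular instanton gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

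\begin{document}

\begin{abstract}
Poudel and Saveliev proved that the special generator in the singular instanton Floer complex of a knot is graded by the knot signature mod 4. We find the gradings of all the generators. To a link diagram and a traceless $SU(2)$ representation we attach an explicit symmetric matrix indexed by the regions of the diagram. The Floer grading is the number of its positive eigenvalues plus a sum of local corrections. For the special generator, this reduces to the Gordon--Litherland formula for the signature. The result extends to links in all closed oriented $3$-manifolds and to all admissible bundles.
\end{abstract}

\maketitle

\section{Introduction}

The singular instanton homology $\I(L)$ of a based link $L\subset S^3$, introduced by Kronheimer and Mrowka \cite{KM}, comes from a chain complex built out of the representations $\rho:\pi_1(S^3-L)\to SU(2)$ that are traceless on meridians. It has an absolute $\Z/4$ grading, defined by the index of an anti-self-duality operator. A knot has just one abelian traceless representation up to conjugation. Poudel and Saveliev \cite{PS} proved that this special generator lies in degree $\sigma(L)$ mod 4, where $\sigma$ is the signature, as had been conjectured by Hedden, Herald and Kirk \cite{HHK}. This paper gives a formula of the same kind for every generator.

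Fix a diagram of $L$ with a checkerboard shading. The representation $\rho$ labels its regions by unit quaternions. From these labels and one generic point of $S^3$ we write down, in Section \ref{S:def},
\begin{itemize}
\item a real number $v_c\neq 0$ at each crossing $c$;
\item an angle at each corner, such that the angles in the black regions add up to $2\pi k$ with $k\in\Z$;
\item a symmetric matrix $Q$ indexed by the regions, which is a sum of $4\times 4$ blocks, one per crossing, with entries rational in the labels.
\end{itemize}
Let $b^+(Q)$ be the number of positive eigenvalues of $Q$, let $n_+$ be the number of crossings with $v_c>0$, and let $|L|$ be the number of components of $L$.

\begin{thmA}
For every link $L\subset S^3$, every connected diagram of $L$ with at least one crossing, and every traceless representation $\rho$, the grading of $\rho$ in the complex of $\I(L)$ is
\[
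\gr(\rho)\;=\;b^+(Q)-n_+ +2k-|L|+1 \pmod 4 .
\]
\end{thmA}

No non-degeneracy is assumed. On a Morse--Bott critical manifold, $\gr(\rho)$ is the Morse--Bott index. For instance, a non-degenerate irreducible representation contributes two generators, of degrees $\gr(\rho)$ and $\gr(\rho)+1$.

The restrictions to $S^3$ and to the bundle used for $\I$ can both be removed. Write $h(\rho)$ for the nullity of a critical point $\rho$, and put
\begin{equation}\label{E:Phi}
\Phi(\rho)\;=\;\sign Q-\sum_c\sgn v_c+4k\;\in\;\Z/8 .
\end{equation}

\begin{thmB}
Let $L$ be a link in a closed connected oriented $3$-manifold $Y$, with an admissible bundle $\omega$. There are an explicit link $L'\subset S^3$ and an explicit rule taking each critical point $\rho$ for $I^{\omega}(Y,L)$ to a traceless representation $\rho'$ of $L'$, such that
\[
2\gr(\rho)+h(\rho)\;=\;\Phi(\rho')+C\pmod 8
\]
with $C$ independent of $\rho$. In the case of $\I(Y,L)$, present $Y$ by surgery on a framed link $J\subset S^3-L$ with linking matrix $M$. Then $L'$ is the union of $L$ with three parallel copies of $J$, and $C=b_1(Y)-3\sign M-2|L|+2$.
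\end{thmB}

The first statement determines all relative gradings, including those of the two-component link homology studied in \cite{PS}. The second determines the absolute grading. We work out three cases of Theorem A.

\medskip\noindent (1)\;
If $\rho$ is abelian, $Q$ is equivalent to the sum of the two Goeritz matrices of the diagram, and we recover the theorem of \cite{PS}. See Section \ref{S:ab}.

\medskip\noindent (2)\;
If $\rho$ is binary dihedral, $Q$ splits into a Goeritz matrix and a trigonometric one. This gives the gradings of the dihedral generators of every knot. See Section \ref{S:dih}.

\medskip\noindent (3)\;
We compute directly the grading of a non-dihedral generator of $T_{3,4}$, which was obtained in \cite{PS} only by comparison with Khovanov homology. See Section \ref{S:34}.

\medskip
Earlier calculations of the non-abelian gradings concern special families of knots. Poudel and Saveliev expressed these gradings through equivariant $\rho$-invariants of the double branched cover, and evaluated them for two-bridge knots and some Montesinos knots. Anvari \cite{An} did so for odd torus knots. Daemi and Scaduto found the graded chain groups of all torus knots \cite{DS1,DS2}, which settled a conjecture of \cite{PS}, and extended their equivariant theory to links of non-zero determinant \cite{DS3}. Wuebben \cite{W1,W2} has recently treated the $(3,n)$ torus knots and the $(-2,3,q)$ pretzel knots. In the non-singular theory, Auckly \cite{Au} gave a method for computing spectral flow which applies to representations that are flat cobordant to a deformation of a reducible one. We know of no earlier formula valid for all generators of all knots.

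Our proof also uses flat cobordisms, but it does not need to reach a reducible representation. We show that both sides of the formula change by the same twisted signature under a flat cobordism. Their difference is then a homomorphism from a cobordism group of representations to $\Z/8$. That group is $2$-divisible, by results of Dupont, Parry and Sah \cite{D,DPS} on the homology of $SU(2)$ as a discrete group, so the homomorphism vanishes.

The matrix $Q$ is a non-abelian relative of the matrices of Gordon--Litherland \cite{GL} and Kashaev \cite{Ka,Liu}. Its form was suggested by stationary phase in the state sum of Kirillov and Reshetikhin \cite{KR}, where each crossing contributes a $6j$ symbol, governed asymptotically by a spherical tetrahedron \cite{TW}. Nothing from that theory enters the proofs. We do not compute boundary operators, or the integer lifts of the gradings that accompany the Chern--Simons filtration.

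The paper is arranged as follows. Section \ref{S:floer} recalls the grading and its behavior under flat cobordisms. Section \ref{S:matrix} defines $Q$ and explains its geometry. Section \ref{S:inv} establishes the invariance of $\Phi$ and proves Theorem A, and Section \ref{S:gen} proves Theorem B. The calculations are in Section \ref{S:calc}. The divisibility result is postponed to Section \ref{S:app}.

\section{Floer gradings and flat cobordisms}\label{S:floer}

We identify $SU(2)$ with the unit quaternions $S^3\subset\R^4$, so that the traceless elements are the imaginary ones. The right-handed trefoil has signature $-2$.

\subsection{Generators}
Let $Y$ be a closed connected oriented $3$-manifold, $L\subset Y$ a link, and $\omega\subset Y$ a $1$-manifold with boundary on $L$. The triple $(Y,L,\omega)$ is admissible if it satisfies the non-integrality condition of \cite{KM}. The critical points of its Chern--Simons functional are the conjugacy classes of representations $\rho:\pi_1(Y-(L\cup\omega))\to SU(2)$ that are traceless on the meridians of $L$ and equal to $-1$ on those of $\omega$.

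The adjoint $\ad\rho$ is a local system on the orbifold $Y$ with cone angle $\pi$ along $L$. All twisted cohomology below is orbifold cohomology. Admissibility implies $H^0(Y;\ad\rho)=0$, and we put $h(\rho)=\dim H^1(Y;\ad\rho)$.

The group $\I(Y,L)$ is the homology of the triple $L^{\natural}$, obtained by adding a small meridian at the base point of $L$, with an arc $\omega$ joining it to $L$. A critical point is given by a traceless representation $\rho$ of $L$, with value $X$ on the meridian at the base point, together with a traceless element $X^*\perp X$; compare \cite[Section 4.1]{PS}. We denote this critical point by $\rho$ as well, since the answer will not depend on $X^*$. If $Z^1(\rho)$ is the space of $1$-cocycles of the orbifold group of $(Y,L)$ with values in $\ad\rho$, then
\begin{equation}\label{E:h}
h(\rho)=\dim Z^1(\rho)+1-3=\dim Z^1(\rho)-2 .
\end{equation}

\subsection{The index}
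Consider a cobordism $W$ of admissible triples with singular surface $S$. Let $A$ be an orbifold connection on it with flat limits $\rho_0$ and $\rho_1$ on the incoming and outgoing ends. Let $\mathcal D_A=-d_A^*\oplus d_A^+$ act on Sobolev spaces with a small exponential weight forcing decay, and put
\[
N(A)=\ind\mathcal D_A+\tfrac12\big(h(\rho_0)+h(\rho_1)\big).
\]
This number is additive under composition and disjoint union. Modulo 4, it depends only on the cobordism of triples and on the limits \cite[Section 4.5]{KM}.

Write $\nu(\rho)=2\gr(\rho)+h(\rho)\in\Z/8$. The relative grading is characterized by $\nu(\rho_0)-\nu(\rho_1)=2N(A)$ on a cylinder. By \cite[Proposition 4.4]{KM}, the absolute grading of $\I$ is characterized by $\nu=0$ for the unknot and by the formula
\begin{multline}\label{E:abs}
\nu(\rho_1)-\nu(\rho_0)=-2N(A)-2\chi(S)+2(|L_1|-|L_0|)\\
-3\big(\chi(W)+\sign W\big)+b_1(Y_1)-b_1(Y_0)
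\end{multline}
for oriented cobordisms $(W,S):(Y_0,L_0)\to(Y_1,L_1)$ of based links. At a degenerate critical point these formulas serve as the definition of $\gr$, and they give the Morse--Bott index used in \cite[Section 6]{PS}.

\begin{lemma}\label{L:flat}
If $A$ is flat, then $2N(A)=-3\chi(W)+2\chi(S)-\sign_A W$, where $\sign_A W$ is the signature of the intersection form with coefficients in $\ad A$.
\end{lemma}

\begin{proof}
We use Hodge theory on manifolds with cylindrical ends \cite[Section 4]{APS}, with coefficients in $\ad A$ throughout. The kernel of $\mathcal D_A$ is the image of $H^1(W,\partial W)\to H^1(W)$; let $d$ be its dimension. The cokernel consists of the extended $L^2$ self-dual harmonic forms. Its dimension is $b^++q$, where $q$ is the rank of $H^2(W)\to H^2(\partial W)$. Put $h=h(\rho_0)+h(\rho_1)$. Duality and the sequence of the pair give
\[
b_0=b_4=0,\qquad b_1=d+h-q,\qquad b_2=b^++b^-+q,\qquad b_3=d .
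\]
Hence $2N(A)=2(d-b^+-q)+h=-\chi(W;\ad A)-\sign_A W$. A count of cells gives $\chi(W;\ad A)=3\chi(W)-2\chi(S)$.
\end{proof}

\subsection{Links in the sphere}
For a based link in $S^3$, put
\[
\Psi(\rho)=\nu(\rho)+2(|L|-1)\in\Z/8 .
\]
A \emph{flat cobordism} of based links is an oriented surface $S\subset[0,1]\times S^3$, which is a product in a ball around the base point, together with a traceless representation $\rho$ of its complement. It gives a flat connection on the corresponding cobordism $S^\natural$ of triples. We write $\sign_\rho S$ for its twisted signature.

For a traceless representation $\rho$ of an unbased link $L\subset\R^3$, let $\Psi^\sharp(\rho)$ be the value of $\Psi$ on $L\sqcup U$. Here $U$ is a distant based unknot with $(X,X^*)=(\qi,\qj)$.

\begin{lemma}\label{L:Psi}
\textup{(a)} Across a flat cobordism, $\Psi(\rho_1)-\Psi(\rho_0)=\sign_\rho S$.

\textup{(b)} The function $\Psi^\sharp$ is additive under split union.
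\end{lemma}

\begin{proof}
By \eqref{E:abs} and Lemma \ref{L:flat}, the difference in (a) equals
\[
\sign_\rho S+4\big(|L_1|-|L_0|-\chi(S)\big).
\]
The last bracket is even because $S$ is orientable.

For (b), take links $L_1,L_2$ in disjoint balls $B_1,B_2$ away from $U^\natural$. Choose surfaces $S_j\subset[0,1]\times B_j$ from the empty link to $L_j$. Choose connections $A_j$ on these cobordisms which limit to the given representations and are flat products outside $[0,1]\times B_j$. They combine to a connection $A_{12}$ for $S_1\sqcup S_2$. Let $A_\emptyset$ be the product connection, so that $N(A_\emptyset)=0$. The topological terms in \eqref{E:abs} are additive, so it suffices to prove
\[
N(A_1)+N(A_2)=N(A_{12})+N(A_\emptyset).
\]
Follow each of the disjoint unions $A_1\amalg A_2$ and $A_{12}\amalg A_\emptyset$ by a flat $1$-handle joining the two outgoing spheres. The two results are the same cobordism with the same connection: in either case one may first join the two incoming spheres and then apply $A_{12}$. Every such $1$-handle has $N=3/2$ by Lemma \ref{L:flat}, and the identity follows.
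\end{proof}

\section{The matrix of a colored diagram}\label{S:matrix}

\subsection{Colorings}
Let $D$ be an oriented diagram of a link in $S^2$, or of a tangle in a disk, with a checkerboard shading. A \emph{coloring} assigns a unit quaternion $g_r$ to each region $r$, subject to two conditions.
\begin{itemize}
\item For each edge $e$, the element $X_e=g_{\rm left}\,g_{\rm right}^{-1}$ is traceless. Equivalently, adjacent colors are orthogonal.
\item The two edges of each overpass have the same $X_e$.
\end{itemize}
The $X_e$ then satisfy the Wirtinger relations. Thus a coloring is the same as a traceless representation $\rho$ together with the color of one region.

Draw a crossing of sign $\varepsilon$ with both strands pointing upward. Number its corners $1,2,3,4$ clockwise starting from the top, with indices taken mod 4, and put $\delta_j=(-1)^{j+1}$. Let $X$ and $X'$ be the values on the lower left and lower right edges. Then $g_3=X'g_2$ and $g_4=Xg_3$. Moreover, $g_1=Xg_2$ if $\varepsilon=1$, and $g_4=X'g_1$ if $\varepsilon=-1$. With $\gamma=\langle X,X'\rangle$, it follows that
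\begin{equation}\label{E:gamma}
\langle g_j,g_{j+2}\rangle=\delta_j\gamma,\qquad \det(g_1,g_2,g_3,g_4)=-\varepsilon(1-\gamma^2).
\end{equation}

\subsection{The formula}\label{S:def}
Choose a point $z\in S^3$ and put
\[
t_r=\langle g_r,z\rangle,\qquad s_r=\sqrt{1-t_r^2},\qquad a_{rr'}=1-t_r^2-t_{r'}^2
\]
for adjacent regions $r,r'$. At each crossing $c$, put
\[
v=v_c=\varepsilon(\gamma-t_1t_3+t_2t_4),\qquad b_j=s_j^2\,t_{j+2}+t_{j-1}t_jt_{j+1}.
\]
Call $z$ \emph{regular} if all the $a_{rr'}$ are positive, that is, if $z$ is not in the span of two adjacent colors. Call it \emph{generic} if in addition all the $v_c$ are non-zero. For generic $z$, define the corner angles
\begin{equation}\label{E:phi}
\phi_j=\varepsilon\arccos(\delta_jt_j)-\Arg(b_j+i\,s_jv),\qquad \Arg\in(-\pi,\pi),
\end{equation}
and the symmetric $4\times4$ matrix $Q^c$ with entries
\begin{gather}
v\,Q^c_{j,j+2}=1,\qquad v\,Q^c_{j,j+1}=\frac{t_jt_{j+3}+t_{j+1}t_{j+2}}{a_{j,j+1}},\label{E:Q}\\
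v\,Q^c_{jj}=\frac1{s_j^2}\left(b_jt_j\Big(\frac1{a_{j-1,j}}+\frac1{a_{j,j+1}}\Big)-t_jt_{j+2}-\delta_j\gamma\right).\notag
\end{gather}
The quadratic form $Q=Q_D$ has one variable $x_r$ for each region. It is the sum over the crossings of the forms $Q^c(x_1,x_2,x_3,x_4)$, where $x_j$ is the variable of the region containing the corner $j$. For a link diagram, $2\pi k$ is the sum of the angles at all black corners, and $\Phi$ is defined by \eqref{E:Phi}. All these data are invariant under the action of $SO(4)$ on pairs $(g,z)$.

At a crossing with $\gamma=1$ we have $t_1=t_3$ and $t_2=-t_4$, and the formulas become
\begin{equation}\label{E:par}
v=\varepsilon a_{12},\qquad \phi_j=0,\qquad Q^c=v^{-1}\big((x_2+x_4)^2-(x_1-x_3)^2\big).
\end{equation}

\begin{lemma}\label{L:ab}
Let $D$ be a connected link diagram of writhe $w$ with all the $X_e$ equal. Then $k=0$ and $\sign Q-\sum\sgn v_c=2\sigma(L)$ as integers.
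\end{lemma}

\begin{proof}
The colors are $X^ng_0$ with $n\in\Z/4$. Formula \eqref{E:par} applies at every crossing with the same $a=a_{12}$, so $k=0$ and $\sum\sgn v_c=w$. Change the signs of the variables with $n=2,3$. Then $aQ$ becomes
\[
\sum_c\varepsilon\big((x_2-x_4)^2-(x_1-x_3)^2\big),
\]
which is the direct sum of the Goeritz forms of the two checkerboard surfaces. Each crossing is of type II for exactly one of these surfaces, with incidence number $\varepsilon$. Adding the two Gordon--Litherland formulas \cite{GL} gives $\sign Q-w=2\sigma(L)$.
\end{proof}

\subsection{The angles}
The colors $g_1,g_3$ are orthogonal to $g_2,g_4$. Expanding $|z|^2=1$ in these two planes gives
\begin{equation}\label{E:quad}
\gamma^2-1-2\gamma(t_1t_3-t_2t_4)+t_1^2+t_2^2+t_3^2+t_4^2=0,
\end{equation}
which also holds for $\gamma=\pm1$ by continuity. Put $\kappa_j=t_j-\delta_j\gamma\,t_{j+2}$.

\begin{lemma}\label{L:angle}
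Let $e$ and $e'$ be the edges separating the corner $j$ from the corners $j-1$ and $j+1$. Orient the plane $\{g_j,z\}^\perp$ by $\det(g_j,z,\cdot,\cdot)$. Then $\phi_j$ is, mod $2\pi$, the angle in this plane from the projection of $X_eg_j$ to the projection of $X_{e'}g_j$, and
\begin{equation}\label{E:exp}
\sqrt{a_{j-1,j}\,a_{j,j+1}}\;e^{i\phi_j}=\gamma s_j^2+\delta_jt_{j-1}t_{j+1}+i\,\varepsilon s_j\kappa_{j+2}.
\end{equation}
Moreover, $d\phi_j=s_j\sum_l Q^c_{jl}\,dt_l$ wherever $v\ne0$.
\end{lemma}

\begin{proof}
For $j=1,2,3,4$, the pair $(u,u')=(X_eg_j,X_{e'}g_j)$ is respectively $(g_4,-g_2)$, $(g_1,g_3)$, $(-g_2,g_4)$ and $(-g_3,-g_1)$. The projections of $u$ and $u'$ have inner product $\langle u,u'\rangle-\langle u,z\rangle\langle u',z\rangle/s_j^2$ and span the oriented area $\det(g_j,z,u,u')/s_j$. By \eqref{E:gamma}, the geometric angle therefore satisfies \eqref{E:exp}. The right side of \eqref{E:exp} factors as
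\[
(\delta_jt_j+i\,\varepsilon s_j)(b_j-i\,s_jv),
\]
which identifies this angle with \eqref{E:phi}.

The factorization also shows that $\Arg(b_j+is_jv)$ has cosine $b_j/\sqrt{a_{j-1,j}a_{j,j+1}}$ and sine $s_jv/\sqrt{a_{j-1,j}a_{j,j+1}}$. Differentiating the cosine gives
\[
s_jv\,d\phi_j=-\delta_j\varepsilon v\,dt_j+db_j-\tfrac12\,b_j\,d\log(a_{j-1,j}\,a_{j,j+1}).
\]
Substitute $\delta_j\varepsilon v=\delta_j\gamma-t_jt_{j+2}+t_{j-1}t_{j+1}$ and collect terms to obtain \eqref{E:Q}.
\end{proof}

Two consequences will be used repeatedly. First, $\phi_j$ mod $2\pi$ is smooth for all regular $z$. Second, the angles telescope along the boundary of a region. In an interior region, that is, one not meeting the boundary of a tangle, they add up to a multiple of $2\pi$. In particular, $k$ is an integer. In a boundary region of a connected tangle, their sum mod $2\pi$ depends only on $z$ and the boundary colors.

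\subsection{Deformations}
Let $D$ be a connected link or tangle diagram with at least one crossing, and let $z$ be regular. Denote by $\mathcal T(D)$ the space of infinitesimal deformations $(\dot g,\dot z)$ that solve the linearized coloring conditions, modulo the action of $\so(4)$. For a link,
\[
\dim\mathcal T(D)=\dim Z^1(\rho)+3+3-6=\dim Z^1(\rho).
\]
For a single crossing $c$, the pairs $(g,z)$ form the manifold $S^2\times S^2\times S^3\times S^3$, so $\dim\mathcal T(c)=4$. Let $\Lambda_c\subset\R^4\oplus\R^4$ be the image of $\mathcal T(c)$ under the map $(\dot t_j,\dot\phi_j/s_j)$.

\begin{lemma}\label{L:def}
\textup{(a)} The space $\Lambda_c$ is $4$-dimensional and varies continuously with $(g,z)$. It is the graph of $Q^c$ when $v_c\ne0$.

\textup{(b)} Restriction identifies $\mathcal T(D)$ with the subspace of $\bigoplus_c\Lambda_c$ on which $\dot t$ agrees at all corners of each region and the sum of $\dot\phi$ over each interior region is zero.
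\end{lemma}

\begin{proof}
For each edge, the vectors $z,g_r,g_{r'}$ are independent and their Gram matrix is determined by $t_r$ and $t_{r'}$. Two deformations of this triple with the same $\dot t$ therefore differ by a unique element of $\so(4)$. The deformation of one triple, together with $\dot t$ and $\dot\phi$, determines that of the next triple around a crossing. This proves that $\mathcal T(c)\to\Lambda_c$ and the map in (b) are injective. Part (a) now follows from Lemma \ref{L:angle}.

Given an element of the subspace in (b), choose a deformation representing it at each crossing. Along an edge $e$ joining two crossings, these differ by a unique $\xi_e\in\so(4)$. The sum of the $\xi_e$ around an interior region $r$ kills $z$ and $g_r$, and rotates the orthogonal plane at the rate $\pm\sum\dot\phi=0$. So this sum vanishes. The graph $D$ with its interior regions filled in is simply connected, hence $\xi$ is a coboundary. After correction by elements of $\so(4)$, the local deformations glue.
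\end{proof}

For generic $z$, the map $\dot t$ thus identifies $\mathcal T(D)$ with the space of vectors $x$ such that $(Qx)_r=0$ for all interior regions $r$. For a connected link diagram this gives
\begin{equation}\label{E:null}
\dim\ker Q=\dim Z^1(\rho)=h(\rho)+2 .
\end{equation}

\section{Invariance}\label{S:inv}

We will use the following elementary fact. For any real quadratic form $Q$, possibly degenerate, and any subspace $E_0$,
\begin{equation}\label{E:witt}
\sign Q=\sign Q|_{E_0}+\sign Q|_{E_0^\perp}.
\end{equation}

\subsection{The auxiliary point}

\begin{lemma}\label{L:z}
For a shaded link diagram, $\Phi$ is additive under split union and independent of the generic point $z$. It therefore depends on the coloring only through the conjugacy class of $\rho$. On a connected diagram, $\Phi$ is constant along any path of representations on which $\dim Z^1(\rho)$ is constant.
\end{lemma}

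\begin{proof}
Moving $z$ alone does not change the angle sums, so the vectors $x_r=\langle g_r,\dot z\rangle$ with $\dot z\perp z$ lie in $\ker Q$. Such a vector can be chosen non-zero at any given region. Suppose that $D$ is the split union of $D_1$ and $D_2$, which share one region. Then the variables of $D$ map onto the direct sum of those of $D_1$ and $D_2$ taken modulo the kernels. Hence $\sign Q$ is additive. The other terms of $\Phi$ are clearly additive.

We may now assume that $D$ is connected and has a crossing. As long as $z$ stays generic and $\dim Z^1(\rho)$ stays constant, $Q$ varies continuously with constant nullity by \eqref{E:null}, so $\Phi$ is locally constant. It remains to fix the coloring and move $z$ across the walls $v_c=0$.

If $\gamma=\pm1$, then $v=\pm a_{12}$ does not vanish at regular points. If $|\gamma|<1$, then $v$ is a non-degenerate quadratic form in $z$, with eigenvalues $\varepsilon(\gamma\pm1)/2$, and each $\kappa_j$ is a non-zero linear form. So the points that are not regular, or at which $v_c=\kappa_j=0$ for some crossing and corner, form a set of dimension at most one in $S^3$. Its complement is connected. It suffices to show that $\Phi$ is constant near each point $z_0$ of this complement.

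Consider a crossing with $v(z_0)=0$, and put $p=\kappa_1\kappa_3\neq0$. From \eqref{E:quad} and the definitions,
\begin{gather*}
\varepsilon v\,d\gamma=-\sum_l\kappa_l\,dt_l,\qquad \kappa_2\kappa_4=p+(1-\gamma^2)\varepsilon v,\\
b_j=\kappa_{j+2}+\delta_jt_j\,\varepsilon v .
\end{gather*}
Differentiating the real part of \eqref{E:exp} shows that $d\phi_j/s_j$ equals $-\varepsilon\,d\gamma/\kappa_{j+2}$ plus a combination of the $dt_l$ with smooth coefficients. Therefore
\[
Q^c(x)=\frac{(\kappa\cdot x)^2}{pv}+R(x),
\]
with $R$ smooth near $z_0$. Introduce a new variable $\lambda_c$, and replace $Q^c$ by the smooth form
\[
R(x)+2\lambda_c\,\kappa\cdot x-pv\,\lambda_c^2 .
\]
Doing so at every crossing with $v(z_0)=0$ gives a form $\widehat Q$ that is continuous near $z_0$. At generic points,
\[
\sign Q=\sign\widehat Q+\sum\sgn(pv),
\]
where the sum is over these crossings.

The map $(x,\lambda_c)\mapsto(x,Rx+\lambda_c\kappa)$ is injective. It carries the hyperplane $\kappa\cdot x=pv\lambda_c$ onto $\Lambda_c$ when $v\neq0$, and by continuity also when $v=0$. So Lemma \ref{L:def}(b) identifies $\ker\widehat Q$ with $\mathcal T(D)$ at all points near $z_0$. This space has constant dimension, hence $\sign\widehat Q$ is constant near $z_0$.

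The remaining contribution of such a crossing to $\Phi$ is
\[
\sgn(pv)-\sgn v+\frac2\pi(\phi_j+\phi_{j+2}),
\]
where $j$ and $j+2$ are the black corners. As $v$ changes sign, the first two terms jump by $0$ if $p>0$ and by $\pm4$ if $p<0$. The angle $\phi_j$ jumps by $\pm2\pi$ exactly when $b_j<0$, and $b_jb_{j+2}=p$ at $z_0$. So the last term also jumps by $0$ mod 8 if $p>0$ and by $4$ mod 8 if $p<0$. The total is continuous mod 8.
\end{proof}

\subsection{Reidemeister moves}

\begin{lemma}\label{L:reid}
The value of $\Phi$ is unchanged by Reidemeister moves.
\end{lemma}

\begin{proof}
At the crossing of a kink, the corners $1$ and $3$ lie in the same region, so \eqref{E:par} applies and $Q^c=v^{-1}(x_2+x_4)^2$. One of $x_2,x_4$ occurs nowhere else. The kink thus adds $\sgn v$ to $\sign Q$, and $\Phi$ does not change.

The two crossings of a second move have the same colors and opposite signs. Their numbers $v$, their angles and their matrices are therefore opposite. Let $x_0$ be the variable of the bigon, and let $x,x'$ be the variables of the regions opposite to it. The two crossings together contribute $(x-x')(2x_0/v+\cdots)$ to $Q$, where the omitted terms are linear and do not involve $x_0$. If $x$ and $x'$ belong to the same region, this contribution is zero. Otherwise, splitting off a hyperbolic plane leaves the restriction of $Q$ to $x=x'$, $x_0=0$. This is the form of the diagram without the bigon.

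Now let $T$ and $T'$ be the two tangles of a third move. Each has six boundary regions and one interior region. For $T$, consider the set of pairs $(x,Q_Tx)$ restricted to the boundary regions, where $Q_Tx$ vanishes at the interior region. By Lemma \ref{L:def}, this set records the variations of $t$ and of the angle sums in the boundary regions under all deformations of $T$. These depend only on the boundary colors and $z$, so the set is the same for $T$ and $T'$.

Apply \eqref{E:witt} to the two closed diagrams $D$ and $D'$, with $E_0$ spanned by the interior variable. By the previous paragraph, the two terms $\sign Q|_{E_0^\perp}$ are equal. Hence $\Phi(D)-\Phi(D')$ depends only on the colored shaded tangles and on $z$, and not on the rest of the diagram.

We may therefore replace the rest of the diagram by the reflection of $T$ in the boundary circle. Both diagrams then become connected diagrams of the three-component unlink. Its traceless representations form the connected space $(S^2)^3$, on which $\dim Z^1=6$. By Lemmas \ref{L:z} and \ref{L:ab}, both values of $\Phi$ are zero.
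\end{proof}

\subsection{Saddles}

\begin{lemma}\label{L:saddle}
Across a flat cobordism, $\Phi(\rho_1)-\Phi(\rho_0)=\sign_\rho S$.
\end{lemma}

\begin{proof}
Both sides are additive under composition, the right side by Novikov additivity. Both vanish for isotopies, births and deaths. So we may assume that $S$ is a single saddle from $D$ to $D'$.

Outside a small disk, both diagrams agree with a tangle $T$. We may make $T$ connected by Reidemeister moves. Number its boundary regions $1,2,3,4$ clockwise. After reversing time if necessary, the regions $2$ and $4$ are joined in $D$ by a strip lying to the left of both of its bounding arcs. The regions $1$ and $3$ are joined in $D'$. Since $\rho$ extends over the saddle,
\[
g_1=g_3=g,\qquad g_2=g_4=Xg .
\]
For a deformation of $T$, write $\dot g_j=p_jg_j$, and put $y=p_1-p_3$ and $y'=p_2-p_4$. The edge conditions imply that $y$ and $y'$ lie in the plane $X^\perp$ of imaginary quaternions orthogonal to $X$. Let $\ell\subset X^\perp\oplus X^\perp$ be the space of all pairs $(y,y')$ arising in this way, and let $\tau$ be the signature of $\langle y,y'\rangle$ on $\ell$. We will express both sides in terms of $\tau$.

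\smallskip
\emph{The diagram side.} Only the term $\sign Q$ of $\Phi$ changes. Put $u=x_1-x_3$ and $u'=x_2-x_4$. Then $Q_D$ and $Q_{D'}$ are the restrictions of $Q_T$ to $u'=0$ and to $u=0$. Let $E_0=\{u=u'=0\}$.

For $x\in E_0^\perp$, the covector $Q_Tx$ is a combination of $u$ and $u'$; call its coefficients $u_*$ and $u'_*$. The vectors $(u,u';u_*,u'_*)$ fill out a Lagrangian plane $\Lambda\subset\R^2\oplus\R^2$. By \eqref{E:witt},
\begin{align*}
\sign Q_{D'}-\sign Q_D&=\sign\big(u'u'_*|_{\Lambda\cap\{u=0\}}\big)-\sign\big(uu_*|_{\Lambda\cap\{u'=0\}}\big)\\
&=\sign\big((u'u'_*-uu_*)|_\Lambda\big).
\end{align*}
The second equality is checked in three cases.
\begin{itemize}
\item If $\Lambda$ is the graph of a matrix $(\lambda_{jl})$, both sides are $\sgn\lambda_{22}-\sgn\lambda_{11}$.
\item If $\Lambda=\{u=u'=0\}$, both sides vanish.
\item Otherwise $\Lambda$ is spanned by vectors $(p,q;\lambda p,\lambda q)$ and $(0,0;-q,p)$. Both sides are then $0$ if $pq\ne0$, $\sgn\lambda$ if $p=0$, and $-\sgn\lambda$ if $q=0$.
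\end{itemize}

Given a deformation of $T$, put $\alpha=\dot g_1-\dot g_3=yg$ and $\beta=\dot g_2-\dot g_4=y'Xg$. For $x=\dot t$ we have $u=\langle\alpha,z\rangle$ and $u'=\langle\beta,z\rangle$. By Lemma \ref{L:angle}, the entries of $Q_Tx$ at the regions $1,2,3,4$ are $u_*,u'_*,-u_*,-u'_*$, where
\[
u_*=\det(g,z,Xg,\beta)/a_{12},\qquad u'_*=\det(g,z,Xg,\alpha)/a_{12}.
\]
Together with Lemma \ref{L:def}, this shows that $E_0^\perp=\mathcal T(T)$. The projection of $z$ to $\{g,Xg\}^\perp$ has squared length $a_{12}$, so
\[
u'u'_*-uu_*=\det(g,\beta,Xg,\alpha)=-\langle y,y'\rangle .
\]
Therefore $\sign Q_{D'}-\sign Q_D=-\tau$.

\smallskip
\emph{The cobordism side.} The Conway sphere $Z$ around the saddle is the orbifold $T^2/\pm1$, and $H^1(Z;\ad\rho)=H^1(T^2;X^\perp)$. The cocycle of a deformation takes the meridian between the regions $j$ and $j+1$ to the $X^\perp$-component of $p_j+p_{j+1}$. So $y$ and $y'$ are its periods on a basis of $H_1(T^2)$. Up to a universal non-zero factor, the cup product is $\langle y_1,y_2'\rangle-\langle y_2,y_1'\rangle$.

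The two trivial tangles give the Lagrangians $y'=0$ and $y=0$. The tangle $T$ gives the Lagrangian $\ell$. Adding the meridian and arc at the base point does not change $\ell$, because every deformation of the color there can be followed by one of $X^*$.

The cobordism is a product with a $4$-ball attached, and both pieces have zero signature. Wall's non-additivity theorem \cite{Wa}, whose homological proof applies to these coefficients, expresses $\sign_\rho S$ as the Maslov index of the three Lagrangians. Thus $\sign_\rho S=\pm\tau$ with a universal sign. The same formula holds without the added meridian.

To fix the sign, take a band between the unknot and a Hopf link, with all the $X_e$ equal. By Lemma \ref{L:ab}, $\sign Q$ changes by $2(\sigma(L_1)-\sigma(L_0))\neq0$. On the other hand, $\ad\rho$ is the sum of the trivial representation and two copies of the sign representation. So the twisted signature is twice the signature of the double branched cover of the cobordism. This is also $2(\sigma(L_1)-\sigma(L_0))$; see \cite{KT}.
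\end{proof}

\subsection{Proof of Theorem A}
Let $\Pi$ be the group of oriented links in $\R^3$ with a traceless representation, under split union. Links are taken modulo oriented cobordisms in $[0,1]\times\R^3$ over which the representation extends. The following result is proved in Section \ref{S:app}.

\begin{prop}\label{P:div}
The group $\Pi$ is $2$-divisible.
\end{prop}

Use planar diagrams, and fix the shade of the unbounded region in either way. By Lemmas \ref{L:Psi}, \ref{L:z} and \ref{L:saddle}, the difference $\Psi^\sharp-\Phi$ is a homomorphism $\Pi\to\Z/8$. It vanishes by Proposition \ref{P:div}.

Now let $L$ be a based link, and conjugate so that $(X,X^*)=(\qi,\qj)$. One saddle splits off a small unknot $U$ containing the base point. This is a flat cobordism from $L$ to $L\sqcup U$, and $\Psi-\Phi$ does not change across it. Hence, for every shaded diagram,
\begin{equation}\label{E:main}
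2\gr(\rho)+h(\rho)+2(|L|-1)=\Phi(\rho)\pmod 8 .
\end{equation}
A connected diagram with $n\geq1$ crossings has $n+2$ regions. By \eqref{E:null}, $\sign Q=2b^+(Q)+h(\rho)-n$. Also $\sum\sgn v_c=2n_+-n$. Substituting these into \eqref{E:main} gives Theorem A. \qed

\section{General manifolds and bundles}\label{S:gen}

In this section we prove Theorem B. Suppose that two flat connections on the same cobordism of triples both have zero twisted signature. They then have the same $N$, by Lemma \ref{L:flat}. Consequently, the difference between their values of $\nu$ is the same at the two ends. We will connect $(Y,L,\omega)$ to a based link in $S^3$ by a chain of cobordisms, independent of $\rho$, over which each $\rho$ extends with zero twisted signature. Some of these have extra incoming ends equal to the Hopf link $U^\natural\subset S^3$. That triple has a single critical point, so these ends do not affect the argument.

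\subsection{Adding a base point}
Attach a $1$-handle joining $Y$ to $(S^3,U^\natural)$. This adds a distant copy of $U^\natural$ and keeps all later triples admissible. The twisted $H^2$ of a $1$-handle cobordism relative to its incoming end vanishes, and hence so does its intersection form. The same holds for a $1$-handle that forms a connected sum of links.

\subsection{Removing the arcs}\label{S:arcs}
Consider an arc of $\omega$ other than the one in $U^\natural$. By three connected sums with Hopf links, add the following circles: a meridian $\mu_1$ of $L$ at one end of the arc, a meridian $\mu_1'$ of $\mu_1$, and a meridian $\mu_2$ of $L$ at the other end. Join the three new arcs and the old one into a single arc from $\mu_1'$ to $\mu_2$. We compare holonomies by transport along a push-off of this arc.

Let $X_1$ and $X_2$ be the meridional holonomies of $L$ at the two ends of the old arc. Choose traceless elements $P_1$ and $P_2$ with
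\[
P_1\perp X_1,\qquad P_1\neq\pm X_2,\qquad P_2\perp P_1,\qquad P_2\perp X_2 .
\]
Extend $\rho$ so that $\mu_1$, $\mu_1'$ and $\mu_2$ have meridional holonomies $P_1$, $P_2$ and $\pm P_2$. Now attach a band from $\mu_1'$ to $\mu_2$ along the arc. For one of the two signs, the representation extends over this saddle. Afterwards the arc is parallel to an edge of the band and can be removed.

As in Lemma \ref{L:saddle}, the twisted signature of the saddle is a Maslov index of three Lagrangian planes in the cohomology of a Conway sphere. Before the band is attached, we can rotate the holonomy of $\mu_1'$ about $P_1$, and that of $\mu_2$ about $X_2$. These two deformations move the holonomies in the independent directions $P_1\times P_2$ and $X_2\times P_2$. Their classes therefore span the Lagrangian of the trivial tangle inside the sphere. They also lie in the Lagrangian of the exterior. So two of the three Lagrangians coincide, and the index is zero.

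\subsection{Removing the surgery}\label{S:surg}
We may now assume that our triple has the form $L^\natural$, with an additional closed $1$-manifold $\omega$. Present $Y$ by surgery on a framed link $J\subset S^3-L$ with $m$ components, in such a way that the components of $\omega$ are among the dual knots. Let $L'$ be the union of $L$ with three copies of $J$, parallel with respect to the framing.

Let $W$ be the trace of the surgery. Let $S\subset W$ consist of $[0,1]\times L$ and three parallel core disks in each $2$-handle. Extend $\omega$ over $W$ by cocore disks. This is a cobordism from $(S^3,L')$ to $(Y,L)$.

For each component of $J$, write the value of $\rho$ on its meridian as a product $X_1X_2X_3$ of traceless elements that do not all commute. This is always possible, because every element of $SU(2)$ is a product of two traceless ones and $X_1$ is arbitrary. The value of $\rho$ on the framed longitude is $\pm1$, which commutes with all the $X_j$. So assigning $X_1,X_2,X_3$ to the three disks extends $\rho$ over $W$. Let $\rho'$ be the restriction of this extension to $(S^3,L')$.

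Each handle is $D^2\times\Delta$, where $\Delta$ is a disk with three cone points. Since the $X_j$ do not all commute, $H^0(\Delta;\ad\rho)=0$. Hence
\[
H^2(W,S^3;\ad\rho)=\bigoplus H^2(D^2,S^1)\otimes H^0(\Delta;\ad\rho)=0,
\]
and the twisted signature vanishes. Together with \eqref{E:main} for $L'$, this proves the first statement of Theorem B.

For $\I(Y,L)$, only this last cobordism is needed. It has $\chi(W)=m$, $\sign W=\sign M$ and $\chi(S)=3m$, so $2N=3m$. Formula \eqref{E:abs} gives
\[
\nu(\rho)=\nu(\rho')-18m-3\sign M+b_1(Y).
\]
By \eqref{E:main}, $\nu(\rho')=\Phi(\rho')-2(|L|+3m-1)$. The multiples of $m$ add up to $-24m$, which vanishes mod 8. This proves the second statement. \qed

\section{Explicit calculations}\label{S:calc}

\subsection{Abelian representations}\label{S:ab}
Let $\rho$ be abelian, and orient $L$ so that all the $X_e$ are equal. Then $h(\rho)=2\eta(L)$, where $\eta(L)$ is the first Betti number of the double branched cover. Lemma \ref{L:ab} and \eqref{E:main} give
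\[
\gr(\rho)=\sigma(L)-\eta(L)-|L|+1\pmod4 .
\]
For a knot, this is the theorem of Poudel and Saveliev.

\subsection{Dihedral representations}\label{S:dih}
Suppose that all the $X_e$ lie in the plane spanned by $\qj$ and $\qk$. We can then color the white regions by $g_r=e^{\qi\vartheta_r}$ with $\sin\vartheta_r\neq0$. The black colors lie in the span of $\qj$ and $\qk$. Take $z=1$.

Consider a crossing with white corners $r,r'$ and black corners $f,f'$. Put $\zeta=\varepsilon$ if the white corners are $1$ and $3$, and $\zeta=-\varepsilon$ otherwise. Then $v=\zeta\sin\vartheta_r\sin\vartheta_{r'}$, and
\begin{multline*}
Q^c=-\zeta\Big(\frac{x_r}{\sin\vartheta_r}-\frac{x_{r'}}{\sin\vartheta_{r'}}\Big)^2\\
+\frac{2x_fx_{f'}+\cos(\vartheta_r-\vartheta_{r'})\,(x_f^2+x_{f'}^2)}{v}.
\end{multline*}
Each black angle equals $\frac\pi2(\varepsilon-\sgn v)$. For a connected diagram with $n$ crossings and writhe $w$, Theorem A becomes
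\[
\gr(\rho)=b^+(Q)+n_++n+w-|L|+1\pmod4 .
\]

\begin{example}
The figure-eight knot has a diagram with $n=4$, $w=0$, three white regions, and $\zeta=-1$ at all crossings. Its two irreducible representations have $\vartheta=\pi/2$ on the white bigon and $\vartheta=\pi/2\pm\alpha$ on the white triangles, with $\alpha=\pi/5$ or $3\pi/5$. The white part of $Q$ has two positive eigenvalues. The black part has rank one and the sign of $-\cos2\alpha$. So $(b^+,n_+)$ is $(2,0)$ or $(3,2)$, and the gradings are $2$ and $1$. This agrees with \cite[Section 7.1]{PS}.
\end{example}

\subsection{The torus knot $T_{3,4}$}\label{S:34}
Draw $T_{3,4}$ as the closure of the positive braid $(\sigma_1\sigma_2)^4$. From right to left, its regions are a square, a ring of four triangles, a second ring of four triangles, and another square. Color them by
\[
1,\qquad p_m=\frac{(-\qi)^m\qj-\qi}{\sqrt2},\qquad q_m=p_{m+1}p_m,\qquad e^{\qi\pi/4},
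\]
where $m\in\Z/4$. This defines a binary octahedral representation. For $z=e^{\qi\pi/8}$, all eight crossings have $v=\sqrt2/8$. The non-zero entries of $vQ$ are as follows.
\[
\begin{array}{l|c}
\text{diagonal entry of a triangle}&2-\sqrt2\\
\text{diagonal entry of a square}&20+14\sqrt2\\
\text{two regions opposite at a crossing}&1\\
\text{two adjacent triangles}&1-\sqrt2\\
\text{a square and an adjacent triangle}&-2-2\sqrt2
\end{array}
\]
Decompose $Q$ under the rotation of order four. The characters $1,\pm i,-1$ contribute $3,1,0$ positive eigenvalues respectively, so $b^+(Q)=3+1+1=5$.

Shade the first square and the triangles $q_m$ black. The four angles of the square equal $\pi/2$, and the angles of each $q_m$ add up to zero, so $k=1$. Therefore
\[
\gr(\rho)=5-8+2=3\pmod 4 .
\]
This is the value deduced from Khovanov homology in \cite[Section 7.3]{PS}.

\section{Appendix: the cobordism group of traceless representations}\label{S:app}

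We now prove Proposition \ref{P:div}. All groups in this section are discrete, and $\Gamma=SU(2)$. The method, a comparison of a rack space with its fundamental group, was used for finite quandles by Nosaka \cite{No}.

\subsection{Two published results}
Let $\mathbb S\subset\Gamma$ be the set of traceless elements, regarded as a rack under conjugation, and let $B$ be its rack space. We use the following results of Fenn, Rourke and Sanderson \cite{FRS}.
\begin{itemize}
\item The group $G=\pi_1B$ has generators $e_x$ for $x\in\mathbb S$, and relations $e_y^{-1}e_xe_y=e_{y^{-1}xy}$. It acts trivially on $\pi_2B$.
\item The cohomology of $B$ is the rack cohomology of $\mathbb S$.
\item The group $\pi_2B$ is the cobordism group of framed links in $\R^3$ with a traceless representation.
\end{itemize}
Forgetting the framing gives a surjection $\pi_2B\to\Pi$ that kills the unknot with framing one.

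The second result is the exact sequence
\[
0\to H_3(\Gamma;\Z)\to\mathcal P(S^3)/\Z\to\R\otimes\R/\Z\to H_2(\Gamma;\Z)\to0 ;
\]
see \cite[Chapter 7]{D} and \cite{DPS}. Here $\mathcal P(S^3)$ is the spherical scissors congruence group. It is $2$-divisible, because subdivision from the incenter cuts a simplex into congruent pairs of simplices. The group $\R\otimes\R/\Z$ is a rational vector space. It follows that $H_3(\Gamma;\Z)$ is $2$-divisible, and that $K=H_2(\Gamma;\Z)$ is uniquely $2$-divisible. As $\Gamma$ is perfect, we conclude that $H^q(\Gamma;\Z/2)=0$ for $q=1,2,3$.

\subsection{The fundamental group}
Let $\widetilde\Gamma$ be the universal central extension of $\Gamma$. Its kernel $K$ is a $\Z[1/2]$-module, hence acyclic mod 2. So $\widetilde\Gamma$ has the same mod 2 cohomology as $\Gamma$.

\begin{lemma}
There is an isomorphism $G\cong\widetilde\Gamma\times\Z$ compatible with the maps to $\Gamma$. In particular, $H^3(G;\Z/2)=0$.
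\end{lemma}

\begin{proof}
Each $x\in\mathbb S$ has a unique lift $\tilde x\in\widetilde\Gamma$ with $\tilde x^4=1$, because $K$ is uniquely $2$-divisible. By uniqueness, these lifts are compatible with conjugation. So $e_x\mapsto(\tilde x,1)$ defines a homomorphism $f:G\to\widetilde\Gamma\times\Z$.

The map $G\to\Gamma$ is onto, and its kernel is central by the defining relations. Universality gives a homomorphism $u:\widetilde\Gamma\to G$ over $\Gamma$. The element $e=e_x\,u(\tilde x)^{-1}$ is central. It is independent of $x$, since all elements of $\mathbb S$ are conjugate. The homomorphism $(g,n)\mapsto u(g)e^n$ therefore maps $\widetilde\Gamma\times\Z$ onto $G$. Its composition with $f$ is the identity, by universality and the perfectness of $\widetilde\Gamma$. The last assertion follows from the K\"unneth formula.
\end{proof}

\subsection{Proof of Proposition \ref{P:div}}
We first bound $H^2(B;\Z/2)$, following Etingof and Gra\~na \cite{EG}. A rack $2$-cocycle $\varphi$ defines an action of $G$ on $\mathbb S\times\Z/2$ by the formula
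\[
(x,a)\cdot e_y=(y^{-1}xy,\;a+\varphi(x,y)).
\]
The stabilizer $G_0$ of $\qi\in\mathbb S$ acts on the fiber over $\qi$ by a homomorphism $G_0\to\Z/2$. If this homomorphism is trivial, there is an equivariant section, and $\varphi$ is a coboundary. Thus $H^2(B;\Z/2)$ embeds in $\Hom(G_0,\Z/2)$.

By the lemma, $G_0$ is the product of $\Z$ with an extension of $U(1)$ by $K$. Both $U(1)$ and $K$ are $2$-divisible, so $\Hom(G_0,\Z/2)=\Z/2$. The exact sequence
\[
H^2(B;\Z/2)\longrightarrow\Hom(\pi_2B,\Z/2)\longrightarrow H^3(G;\Z/2)=0
\]
now shows that there is at most one non-zero homomorphism $\pi_2B\to\Z/2$. The total self-linking number mod 2 is such a homomorphism. It does not vanish on the unknot with framing one, so it does not factor through $\Pi$. Hence $\Hom(\Pi,\Z/2)=0$, which means that $\Pi=2\Pi$. \qed

\end{document}
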